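\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A doubly twisted $D_{5,5}(q)$ graph and\\ the extensions of half dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For every even $q$ we construct a fourth strongly regular graph with
  the parameters of $D_{5,5}(q)$. For all $q$ and all $n \geq 5$ we then
  classify the distance-regular graphs with the intersection array of
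  $D_{n,n}(q)$ which contain $D_{n-1,n-1}(q)$, assuming for $n=5$ that one
  suitable clique exists. The new graph completes the list.
\end{abstract}

\section{Introduction}

The vertices of the {\it half dual polar graph} $D_{n,n}(q)$ form one of
the two classes of totally singular $n$-spaces of a hyperbolic quadratic
form on $\Ff_q^{2n}$, and two of them are adjacent when they share an
$(n-2)$-space. This graph is distance-regular of diameter
$\lfloor n/2 \rfloor$, so $D_{5,5}(q)$ is strongly regular.

For $n \geq 5$ we are aware of three constructions of other graphs with the
same intersection array. For odd $q$ there are the Ustimenko graphs
\cite{IMU}. For $n=5$ and all $q$, Ihringer \cite{Ihringer} adapted the
twisted Grassmann graphs of Van Dam and Koolen \cite{vDK} to show that
$D_{5,5}(q)$ is not determined by its parameters. We write $D'_{5,5}(q)$ for
his graph. For even $q$ and all $n$, Qiao, Xia, Ge, and Koolen \cite{QXGK}
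recently found a graph $\widetilde D_{n,n}(q)$. Thus, for each $q$, three
graphs with the parameters of $D_{5,5}(q)$ were available. We show that the
last two constructions can be applied simultaneously.

\begin{Theorem}\label{thm:four}
  Let $q$ be a power of $2$. There is a strongly regular graph
  $\widetilde D'_{5,5}(q)$ with the parameters of $D_{5,5}(q)$ such that
  $D_{5,5}(q)$, $D'_{5,5}(q)$, $\widetilde D_{5,5}(q)$, and
  $\widetilde D'_{5,5}(q)$ are pairwise nonisomorphic.
\end{Theorem}

Each of these twisted graphs is built around a copy of $D_{n-1,n-1}(q)$.
One would like to know how many graphs arise in this way, and in particular
whether the graphs of \cite{QXGK} have such an analog for odd $q$.
Our main result gives the exact answer. It assumes nothing about automorphisms.

\begin{Theorem}\label{thm:main}
  Let $q$ be a prime power and $n \geq 5$. Let $\Gamma$ be a
  distance-regular graph with the intersection array of $D_{n,n}(q)$ which
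  has an induced subgraph $D \cong D_{n-1,n-1}(q)$. If $n=5$, assume also
  that some maximal clique of $D$ lies in a clique of $\Gamma$ of size
  $q^4+q^3+q^2+q+1$. Up to isomorphism, the possibilities for $\Gamma$ are
  precisely the following, and they are distinct.
  \begin{center}
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{c|l|l}
     & $q$ odd & $q$ even \\ \hline
    $n=5$ & $D_{5,5}(q)$, $D'_{5,5}(q)$ &
      $D_{5,5}(q)$, $D'_{5,5}(q)$, $\widetilde D_{5,5}(q)$, $\widetilde D'_{5,5}(q)$ \\
    $n\geq 6$ & $D_{n,n}(q)$ & $D_{n,n}(q)$, $\widetilde D_{n,n}(q)$
  \end{tabular}
  \end{center}
\end{Theorem}

No such list exists for $n=4$, where $D$ is a complete graph and switching
produces many examples, cf.\ \cite{BIK}. We do not know if the clique
condition for $n=5$ can be dropped, nor if the number of all strongly
regular graphs with the parameters of $D_{5,5}(q)$ is unbounded in $q$.

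We prove Theorem \ref{thm:four} in \S\ref{sec:twist}. There we also see that,
for even $q$, the graph $D_{n,n}(q)$ is not even determined by the numbers of
homomorphisms into it from all planar graphs.
Theorem \ref{thm:main} is proved in \S\ref{sec:ext}.

\section{Twisted hyperbolic spaces}\label{sec:twist}

Dimensions are vector space dimensions, so that points, lines, planes, and
solids have dimension $1$, $2$, $3$, and $4$. Put $[j] = (q^j-1)/(q-1)$ and
$m = n-1 \geq 4$. Let $V = E \oplus E'$, where $E$ and $E'$ are copies of
$\Ff_q^m$ with standard bases $e_i$ and $e_i'$. Put
\[
  \beta(u+w, u'+w') = u \cdot w' \qquad (u,u' \in E,\ w,w' \in E').
\]
The quadratic form $\beta(v,v)$ defines the polar space $O^+(2m,q)$. Its
totally singular $m$-spaces fall into two classes, the {\it Greeks} and the
{\it Latins}, and we let $E$ be a Latin. A Greek and a Latin are
{\it incident} if they share an $(m-1)$-space. A Greek incident with two
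Latins contains their meet, and vice versa. Let $\Delta \cong D_{m,m}(q)$ be
the graph on the Latins, with adjacency $\sim$ and distance $\partial$.
The next two facts are standard, see \cite[\S9.4]{BCN} and
\cite[Chapters 2 and 3]{BvM}. We use the first for both $m$ and $n$.

\begin{Fact}\label{fact:Dm}
  Vertices of $D_{m,m}(q)$ at distance $i$ meet in an $(m-2i)$-space.
  The intersection numbers $c_i$ do not depend on $m$. The valency is
  $[m]([m]-1)/(q+1)$ and the second largest eigenvalue is
  $q^3[m-2][m-3]/(q+1)-1$. The vertices through a given subspace induce a
  connected graph. A maximal clique consists either of the $[m]$ vertices
  incident with a member of the other class, or of the $[4]$ vertices through
  an $(m-3)$-space. The vertices and the totally singular $(m-2)$-spaces
  through a totally singular $(m-3)$-space are the points and lines of a
  $\mathrm{PG}(3,q)$.
\end{Fact}

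\begin{Fact}\label{fact:D4}
  In $O^+(8,q)$, each permutation of the three types (singular points, Greeks,
  Latins) is induced by an incidence-preserving map which sends lines to lines
  (triality). Hence, $D_{4,4}(q)$ is the collinearity graph of $O^+(8,q)$.
  It has $[4](q^3+1)$ vertices. Its complement is connected, not bipartite, and
  of valency $q^6$. Furthermore:
  \begin{enumerate}
    \item A vertex outside a maximal clique has $[3]$ neighbors in it.
      Maximal cliques of different kinds share $1$ or $[3]$ vertices.
    \item The common neighbors of two nonadjacent vertices $x,z$ induce the
      collinearity graph of $O^+(6,q)$, with eigenvalues $q(q+1)^2$, $q^2-1$,
      and $-q-1$. A maximal clique contains $[3]$ of them if it contains $x$
      or $z$, and $q+1$ of them otherwise.
  \end{enumerate}
\end{Fact}

\subsection{Changing labels}

We recall the construction of \cite{QXGK}. Put $\gamma_0 = 0$ and, if $q$ is
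even, $\gamma_1 = \sqrt{\beta}$. For a Latin $x$ and $\varepsilon \in \{0,1\}$,
let the {\it fiber} $F_x^\varepsilon$ be the set of pairs $(x,f)$ in which the
{\it label} $f\colon x \to \Ff_q$ satisfies
\begin{equation}\label{eq:label}
  f(tv) = tf(v), \qquad f(v+v') = f(v)+f(v')+\gamma_\varepsilon(v,v').
\end{equation}
For $\varepsilon=1$ this says that $f^2$ is a quadratic form whose polar form
is the alternating form $\beta|_x$. In both cases the labels form a coset of the
dual space $x^*$. Let $C_\varepsilon$ be the union of the fibers. Distinct
vertices $(x,f)$ and $(y,g)$ are adjacent if $x=y$, or if $x \sim y$ and $f=g$
on $x \cap y$. The graph $\Gamma_\varepsilon$ is obtained by adding the graph
$D_{m,m}(q)$ on the Greeks and joining $(x,f)$ to all Greeks incident with $x$.

We have $\Gamma_0 \cong D_{n,n}(q)$. Indeed, take a singular point $P$ of
$O^+(2n,q)$ and write $P^\perp = V \oplus P$. The vertices through $P$ are the
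spaces $G+P$ with $G$ a Greek of $V$. Any other vertex meets $P^\perp$ in the
graph of a linear form $f$ on a Latin $x$, and is determined by $(x,f)$.
It meets $G+P$ in dimension $\dim (x \cap G)$. It is adjacent to the vertex
given by $(y,g)$ precisely when the kernel of $f-g$ on $x \cap y$ has dimension
$m-1$ or $m-2$. The graph $\Gamma_1$ is $\widetilde D_{n,n}(q)$.

Put $S_0 = \spn{e_4,\ldots,e_m}$. The obstruction in the next lemma is the
Mermin--Peres magic square \cite{Mermin}.

\begin{Lemma}\label{lem:square}
  No clique of $C_1$ meets all fibers $F^1_x$ with $x \supseteq S_0$.
\end{Lemma}
\begin{proof}
  Any two perpendicular singular vectors of $\spn{e_1,e_2,e_1',e_2'}$ lie in a
  Latin through $S_0$. Hence, the labels of such a clique combine to a function $f$
  on the singular vectors of this space which satisfies \eqref{eq:label} for
  perpendicular $v,v'$. After subtracting a linear form, $f$ vanishes on
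  $e_1,e_2,e_1',e_2'$, and therefore on $e_1+e_2$, $e_1'+e_2'$, $e_1+e_2'$, and
  $e_2+e_1'$. The first two of these give $f(e_1+e_2+e_1'+e_2')=0$, while the last
  two give the value $1$.
\end{proof}

\subsection{Changing labels and vertices}

For $m=4$, let $\Gamma'_\varepsilon$ be obtained from $C_\varepsilon$ by adding
the collinearity graph on the singular points of $V$ and joining $(x,f)$ to all
points of $x$. Then $\Gamma_0'$ is Ihringer's graph $D'_{5,5}(q)$, and we define
$\widetilde D'_{5,5}(q) = \Gamma_1'$. The next proposition is new only for
$\Gamma_1'$, but one argument covers all cases.

\begin{Proposition}\label{prop:drg}
  The graphs $\Gamma_\varepsilon$ and, for $n=5$, the graphs $\Gamma'_\varepsilon$
  are distance-regular with the intersection array of $D_{n,n}(q)$.
\end{Proposition}
\begin{proof}
  Let $A$ be the adjacency matrix. The fibers, together with the remaining
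  vertices as singletons, form an equitable partition. Its quotient matrix does
  not depend on $\varepsilon$, and by triality it is the same for
  $\Gamma_\varepsilon$ and $\Gamma'_\varepsilon$. Let $\psi$ be a nontrivial
  additive character of $\Ff_q$. For $0 \neq v \in x$, let $\varphi_{x,v}$ take
  the value $\psi(f(v))$ at $(x,f)$ and vanish outside $F_x^\varepsilon$. These
  functions are an orthogonal basis of the orthogonal complement of the functions
  which are constant on all cells. We have
  \[
    A\varphi_{x,v} = -\varphi_{x,v} + q^2 \sum_{y \sim x,\ v \in y} \varphi_{y,v},
  \]
  because $\psi(f(v))$ sums to zero over the $q^2$ labels $f$ with a given
  restriction to $x \cap y$ unless $v \in y$. Thus, all our graphs are regular and
  cospectral with $\Gamma_0$. This settles $n=5$.

  In general, it follows that the entry of $A^j$ at $(x,f),(y,g)$ has the form
  $\sum_{v \in x \cap y} \alpha_{j}(x,y,v)\,\psi(f(v)-g(v))$ with coefficients
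  independent of $\varepsilon$. The entries in the row of a Greek depend only
  on the quotient matrix. As $f-g$ is linear on $x \cap y$, each pair of vertices
  of $\Gamma_1$ is joined by the same numbers of walks of all lengths as some pair
  in $\Gamma_0$. So the distance matrices of $\Gamma_1$ are the same polynomials
  in $A$ as those of $\Gamma_0$.
\end{proof}

For $m=4$, let $\cC_x$ be the clique of size $[5]$ which consists of
$F_x^\varepsilon$ and its $[4]$ neighbors outside $C_\varepsilon$.

\begin{Lemma}\label{lem:cliques}
  The $\cC_x$ are the only cliques of size $[5]$ in $\Gamma'_\varepsilon$.
\end{Lemma}
\begin{proof}
  Let $\cC$ be such a clique and $\cX$ the set of Latins whose fibers it meets.
  Then $1 \leq |\cX| \leq [4]$, and the points in $\cC$ lie in the meet $R$ of
  $\cX$. If $|\cX|=1$, we are done. If $R$ is a line, then
  $|\cC| \leq (q+1)q^2+q+1 < [5]$. Otherwise $\dim R \leq 1$, and each
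  $x \in \cX$ meets the other members of $\cX$ in at least two different lines.
  So $\cC$ has at most $q$ vertices in each fiber. As $[5] = q[4]+1$, this forces
  $R$ to be a point and $\cX$ to be the set of all Latins through $R$. But then
  those lines span $x$, and $\cC$ has only one vertex in each fiber, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:noniso}
  For even $q$ we have $\Gamma_0 \not\cong \Gamma_1$. For $n=5$, all the graphs
  $\Gamma_\varepsilon$, $\Gamma'_\varepsilon$ are pairwise nonisomorphic.
\end{Proposition}
\begin{proof}
  The first claim is in \cite{QXGK}; here is a short proof. Let $x_1,\ldots,x_4$
  be the Latins spanned by $S_0$ and one of $\{e_1,e_2,e_3\}$, $\{e_1,e_2',e_3'\}$,
  $\{e_1',e_2,e_3'\}$, $\{e_1',e_2',e_3\}$. As $\beta$ vanishes on them, the
  $(x_i,0)$ lie in a maximal clique $\cC$ of $\Gamma_1$. No Greek is incident with
  all $x_i$, since it would contain $e_1$ and $e_1'$. By Fact \ref{fact:Dm}, $\cC$
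  lies in the fibers of the Latins $y \supseteq S_0$. The $x_i$ are noncoplanar
  points of the $\mathrm{PG}(3,q)$ formed by these Latins, so each such $y$ is
  spanned by its meets with the $x_i \neq y$. Hence, $\cC$ has at most one vertex in
  each fiber, and $|\cC| < [4]$ by Lemma \ref{lem:square}. All maximal cliques of
  $\Gamma_0$ have size at least $[4]$.

  Let $n=5$. Take a Greek $G$ and a function $f$ on $G$ which satisfies
  \eqref{eq:label}. Then $G$ and the vertices $(x,g)$ with $x$ incident with $G$
  and $g=f$ on $x \cap G$ form a clique of size $1+q[4]=[5]$ in
  $\Gamma_\varepsilon$. By Lemma \ref{lem:cliques}, each unprimed graph has more
  cliques of this size than each primed graph.

  By the same lemma, $C_\varepsilon$ is the set of vertices of
  $\Gamma'_\varepsilon$ which lie in only one clique of size $[5]$, and an
  isomorphism $\Gamma_0' \to \Gamma_1'$ maps fibers to fibers. The vertices $(x,0)$
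  represent all fibers of $C_0$, and two of them are adjacent whenever there is an
  edge between their fibers. Their images would contradict Lemma \ref{lem:square}.
\end{proof}

This proves Theorem \ref{thm:four}. It also shows that the graphs listed in
Theorem \ref{thm:main} are distinct and satisfy its hypotheses.

Two graphs are {\it quantum isomorphic} \cite{AMRSSV} if there are orthogonal
projections $U_{ab}$ on a nonzero finite-dimensional space, indexed by a vertex of
each graph, such that all row and column sums are $I$, and $U_{ab}U_{a'b'}=0$
whenever exactly one of $aa'$ and $bb'$ is an edge. Every planar graph then has
equally many homomorphisms to both graphs \cite{MR}. The following proof is modeled
on the examples in \cite{AMRSSV,SchmidtE8}.

\begin{Proposition}
  Let $q$ be even. Then $\Gamma_0$ and $\Gamma_1$ are quantum isomorphic.
  For $n=5$, so are $\Gamma_0'$ and $\Gamma_1'$.
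\end{Proposition}
\begin{proof}
  Take $\psi(t) = (-1)^{\mathrm{Tr}\, t}$, so that $\psi(\sqrt t) = \psi(t)$. Let
  $Z_v$ act on the standard basis of $\Rr^V$ by
  $\delta_{v'} \mapsto \psi(\beta(v,v'))\delta_{v+v'}$. Then
  $Z_vZ_{v'} = \psi(\beta(v,v'))Z_{v+v'}$. For $(x,h) \in C_1$, the map
  $v \mapsto \psi(h(v))Z_v$ is thus an orthogonal representation of $x$. Let
  $P_{x,h} = q^{-m}\sum_{v \in x}\psi(h(v))Z_v$ be the projection onto its fixed
  space. Then $\sum_h P_{x,h} = I$, and $P_{x,h}P_{y,h'}=0$ unless $h=h'$ on
  $x \cap y$. Put $U_{(x,f),(x,g)} = P_{x,f+g}$, put $U_{aa}=I$ for $a$ outside the
  fibers, and let all other $U_{ab}$ be zero. If $f+g=f'+g'$ on $x \cap y$, then
  $f=f'$ on $x \cap y$ if and only if $g=g'$ there, as required.
\end{proof}

\section{Extensions of half dual polar graphs}\label{sec:ext}

Let $\Gamma$ and $D$ be as in Theorem \ref{thm:main}. Write $A$ for the adjacency
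matrix of $\Gamma$, $d$ for its distance, and $C$ for the set of vertices outside
$D$. Identify $D$ with the graph on the Greeks of $V$. We shall often evaluate a
quantity by noting that it is the same as in $\Gamma_0$. We also use that the
incidence matrix of a nontrivial $2$-design has full rank:
\begin{itemize}
  \item[$(*)$] A real function on the points of $\Ff_q^r$ which has the same sum
  on all $j$-spaces, for one $j$ with $0<j<r$, is constant.
\end{itemize}

\subsection{Finding the fibers}

\begin{Lemma}\label{lem:regular}
  The number of vertices of $D$ at distance $i$ from a vertex $a$ depends only on $i$
  and on whether $a \in D$, and is the same as in $\Gamma_0$. For $a \in C$, the set $N_a$
  of neighbors of $a$ in $D$ is a clique of size $[m]$.
\end{Lemma}
\begin{proof}
  Let $\chi$ be the component of the characteristic vector $1_D$ orthogonal to the
  all-ones vector. In $\Gamma_0$ the partition $\{C,D\}$ is equitable, so $\chi$ is
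  an eigenvector. Its eigenvalue is the valency of $D$ minus $[m]$, which by
  Fact \ref{fact:Dm} is the second largest eigenvalue. In $\Gamma$ the vector $\chi$
  has the same Rayleigh quotient, so it is an eigenvector for the same eigenvalue.
  Applying the distance matrices to $1_D$ gives the first claim.

  Distances in $\Gamma$ are at most those in $D$, with equality in $\Gamma_0$.
  By the first claim we have equality in $\Gamma$. As $D$ and $\Gamma$ have the same
  $c_2$, two nonadjacent vertices of $D$ have no common neighbor in $C$.
\end{proof}

\begin{Lemma}
  All the cliques $N_a$ are of the same kind.
\end{Lemma}
\begin{proof}
  For $m \geq 5$ only one kind has size $[m]$. Let $m=4$. By hypothesis there is a
  clique $N \cup F$ with $N \subseteq D$, $F \subseteq C$, $|N|=[4]$, and $|F|=q^4$.
  The nontrivial eigenvalues of $\Gamma$ are $q^3[3]-1$ and $-q^2-1$, and
  $c_2=(q^2+1)[3]$. So $M = A+(q^2+1)I$ satisfies
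  \[
    M^2 = q^2[4]M + (q^2+1)[3]J.
  \]
  Put $\eta = (q+1)1_F - q^2 1_N$. By Fact \ref{fact:D4}.1, $M\eta$ equals $-q^2[3]$
  on $D$, and it vanishes on $F$. Hence, $\eta^TM\eta = q^4[3][4]$. The entries of
  $\eta$ sum to $-q^2(q+1)$, so
  \[
    \|M\eta\|^2 = q^6[3][4]^2 + q^4(q+1)^2(q^2+1)[3] = (q^2[3])^2\,|D|.
  \]
  Thus, $M\eta$ vanishes on all of $C$. At $a \in C$ this shows that $q+1$ divides
  $|N \cap N_a|$. By Fact \ref{fact:D4}.1, $N_a$ is of the same kind as $N$.
\end{proof}

Using triality if $m=4$, we may assume that each $N_a$ is the set of Greeks incident
with a Latin $x$. Let the {\it fiber} $F_x$ be the set of all $a \in C$ which belong
to $x$ in this way.

\begin{Lemma}\label{lem:fibers}
  Each $F_x$ is a clique of size $q^m$. A vertex of $F_x$ has $q^2$ neighbors in
  $F_y$ if $x \sim y$, and none if $\partial(x,y) \geq 2$.
\end{Lemma}
\begin{proof}
  Counting the common neighbors in $C$ of two Greeks which meet in an $(m-2)$-space
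  $L$ gives $\sum_{x \supseteq L}|F_x| = (q+1)q^m$, as in $\Gamma_0$. Applying $(*)$
  to the Latins through an $(m-3)$-space, we find $|F_x|=q^m$.

  Fix $a \in F_x$. For $G \in D$ we have $d(a,G) \leq 1+\min_{G' \in N_a} d(G',G)$.
  Equality holds in $\Gamma_0$, hence in $\Gamma$ by Lemma \ref{lem:regular}. So $a$
  and $G$ have as many common neighbors as in $\Gamma_0$, both in total and in $D$.
  Let $h(y)$ be the number of neighbors of $a$ in $F_y$ minus the corresponding number
  in $\Gamma_0$. Then $h$ sums to zero over the Latins incident with any Greek. Adding
  these equations over the Greeks incident with a Latin $z$ gives
  \[
    \sum_{y \sim z} h(y) = -\tau h(z), \qquad \tau = \frac{[m]}{q+1} > 1.
  \]
  As $\Delta$ is distance-regular, each $s_i = \sum_{\partial(x,y)=i}h(y)$ is a
  multiple of $h(x)$. The valency of $\Delta$ is $\tau([m]-1)$, and its edges lie in
  $\lambda_\Delta \geq [m]-2$ triangles. Therefore, the coefficient in
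  \[
    c_2 s_2 = \bigl(\tau^2+\lambda_\Delta\tau-\tau([m]-1)\bigr)h(x)
  \]
  is positive. But $h(x) \leq 0$, and $h(y) \geq 0$ for $\partial(x,y) \geq 2$. Hence,
  $h(x)=0$, all $s_i$ vanish, and $h(y)=0$ for $\partial(x,y)\geq 2$.

  Finally, let $b$ run over the fibers $F_y$ with $y \sim x$, and let $n_b$ be the
  number of its neighbors in the clique $F_x$. The sums of $1$, $n_b$, and
  $n_b(n_b-1)$ are now determined by the intersection array. In $\Gamma_0$ all $n_b$
  equal $q^2$, so $\sum_b (n_b-q^2)^2=0$.
\end{proof}

\subsection{Finding the points}

For $a \in F_x$, $b \in F_y$, and $i = \partial(x,y)$, put $K_{ab} = q^{-2i}$ if
$d(a,b)=i$, and $K_{ab}=0$ otherwise. Let $K^{xy}$ be the $F_x \times F_y$ block of the
matrix $K$. Note that $K^{xx}=I$.

\begin{Lemma}
  Each $K^{xy}$ is doubly stochastic, and $K$ is positive semidefinite.
\end{Lemma}
\begin{proof}
  Send each vertex to its Greek or Latin. The images of the ends of an edge meet in
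  codimension at most $2$, and in codimension $1$ for an edge between $C$ and $D$.
  So a path from $F_x$ to $F_y$ has length at least $i=\partial(x,y)$, with equality
  only if it lies in $C$ above a geodesic of $\Delta$. There are $c_1 \cdots c_i$
  geodesics from $x$ to $y$. Each has $q^{2i}$ lifts starting at $a \in F_x$, and each
  endpoint is reached $c_1\cdots c_i$ times. Thus, $q^{2i}$ vertices of $F_y$ have
  distance $i$ from $a$, and the others have distance $i+1$. This gives the first claim.

  The matrix $(q^{-2d(a,b)})_{a,b}$ has a spectrum which depends only on the
  intersection array. In $D_{n,n}(q)$ it is $q^{-n}$ times the Gram matrix of the
  characteristic functions of the vertices as sets of vectors. So it is positive
  semidefinite. Its $F_x \times F_y$ block is $(1-q^{-2})K^{xy}+q^{-2i-2}J$.
  Compressing it to the functions on $C$ with sum zero on each fiber shows that
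  $K-q^{-m}J$ is positive semidefinite.
\end{proof}

Choose vectors $\hat a$ ($a \in C$) in a Euclidean space with Gram matrix $K$. The
$\hat a$ with $a \in F_x$ are an orthonormal basis of a subspace $H_x$. Let $\Pi_x$ be
the orthogonal projection onto $H_x$. With the Frobenius norm,
\begin{equation}\label{eq:trace}
  \tr(\Pi_x\Pi_y) = \|\Pi_x\Pi_y\|^2 = \|K^{xy}\|^2 = q^{\dim (x \cap y)}.
\end{equation}
So the $\Pi_x$ have the same Gram matrix as the characteristic functions of the sets
$x \subseteq V$, and hence satisfy the same linear relations.

The last step of the next proof is a device familiar from the study of quantum
automorphisms, cf.\ \cite{SchmidtPetersen}.

\begin{Lemma}\label{lem:commute}
  Let $\Sigma \cong D_{4,4}(q)$ be the graph on the Latins through a totally singular
  $(m-4)$-space. The $\Pi_y$ with $y \in \Sigma$ commute. For a common eigenvector
  $\xi$, the set $\{y \in \Sigma: \xi \in H_y\}$ is empty, a maximal clique of
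  $\Sigma$, or all of $\Sigma$.
\end{Lemma}
\begin{proof}
  All Latins in this proof lie in $\Sigma$. Put $T = \frac{1}{[4]}\sum_y \Pi_y$. Let
  $\partial(x,z)=2$ and let $Y$ be the set of common neighbors of $x$ and $z$. Then
  \begin{align}
    \sum_{y \sim x}\Pi_y &= (q^3-1)\Pi_x+[3]T, \label{eq:R1}\\
    \sum_{y \in Y}\Pi_y &= q^2(\Pi_x+\Pi_z)+(q+1)T. \label{eq:R2}
  \end{align}
  Indeed, by Fact \ref{fact:D4} these relations hold when $y \mapsto \Pi_y$ is replaced
  by the characteristic function of a maximal clique, and so, by averaging, for
  constants. The members of $\Sigma$ containing a given vector of $V$ form the empty set,
  a maximal clique, or $\Sigma$. Now use the remark after \eqref{eq:trace}.

  We claim that, for all $y \in \Sigma$,
  \begin{equation}\label{eq:triple}
    \Pi_x\Pi_y\Pi_z = \Pi_x\Pi_z,
  \end{equation}
  that is, $K^{xy}K^{yz}=K^{xz}$. For $a \in F_x$ and $c \in F_z$ put
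  $g(y) = (\hat a,\Pi_y\hat c) = (K^{xy}K^{yz})_{ac}$. This function is nonnegative
  and satisfies the relations \eqref{eq:R1} and \eqref{eq:R2}. If $K_{ac}=0$, then
  $d(a,c)=3$, so $g$ vanishes on $Y \cup \{x,z\}$, and by \eqref{eq:R2} on $\Sigma$.
  Thus, the support of the stochastic matrix $K^{xy}K^{yz}$ lies in that of $K^{xz}$,
  which has $q^4$ positions in each row. If $y \notin Y$, then $y$ has distance $2$ from
  $x$ or $z$, so the entries of $K^{xy}K^{yz}$ are at most $q^{-4}$, and the claim
  follows for this $y$. Hence, for all $a$ and $c$, the function $g'=g-K_{ac}$ vanishes
  outside $Y$. Relation \eqref{eq:R1} at $x$ shows that $g'$ has sum zero. The same
  relation at the vertices of $Y$ then shows that $g'$ is zero or an eigenvector of the
  graph on $Y$ with eigenvalue $q^3-1$. Fact \ref{fact:D4}.2 excludes the latter, which
  proves \eqref{eq:triple}.

  If also $\partial(y,z)=2$, then $\|\Pi_x\Pi_y\Pi_z\| = \|\Pi_y\Pi_z\|$ by
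  \eqref{eq:trace} and \eqref{eq:triple}. As $\Pi_x$ is an orthogonal projection,
  $\Pi_y\Pi_z = \Pi_x\Pi_y\Pi_z = \Pi_x\Pi_z$. Transposing gives
  $\Pi_z\Pi_y=\Pi_z\Pi_x$. The complement of $\Sigma$ is connected and not bipartite, so
  $\Pi_x\Pi_z$ is the same operator $\Pi$ for all ordered pairs at distance $2$. In
  particular, $\Pi_x\Pi=\Pi$ for all $x$. By \eqref{eq:R1}, the $q^6$ projections
  $\Pi_z$ with $\partial(x,z)=2$ sum to $q^3(T-\Pi_x)$. Hence,
  $\Pi_xT = \Pi_x+q^3\Pi$ for all $x$, and summing \eqref{eq:triple} over $z$ gives
  \[
    q^3\Pi = \Pi_x\Pi_y(T-\Pi_x) = \Pi_x\Pi_y+q^3\Pi-\Pi_x\Pi_y\Pi_x.
  \]
  So $\Pi_x\Pi_y$ is symmetric, which means that $\Pi_x$ and $\Pi_y$ commute.

  Let $\xi \in H_x$ be a common eigenvector. If $\Pi\xi=\xi$, then $\xi$ lies in every
  $H_y$. Otherwise $\Pi\xi=0$. Then the $y$ with $\xi \in H_y$ form a clique, and this
  clique has size $[4]$ because $T\xi = T\Pi_x\xi = \xi$.
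\end{proof}

The sets in Lemma \ref{lem:commute} are subspaces of the polar space on $\Sigma$. Hence,
for $x \sim y$, the space $H_L = H_x \cap H_y$ depends only on $L = x \cap y$. By
\eqref{eq:trace} it has dimension $q^{m-2}$.

We regard $\xi \in H_x$ as the function $a \mapsto (\xi,\hat a)$ on $F_x$. This makes
$H_x$ an algebra under pointwise multiplication. For any Latins $x,y$ and any
$\xi \in H_x$, $\xi' \in H_y$ we have
\begin{equation}\label{eq:dirichlet}
  \|\xi-\xi'\|^2 = \sum_{a \in F_x,\ b \in F_y} K_{ab}\,(\xi(a)-\xi'(b))^2.
\end{equation}
So $H_x \cap H_y$ consists of the functions which are constant on the components of
the bipartite graph given by the support of $K^{xy}$. It is a subalgebra of both $H_x$
and $H_y$, and the two products agree on it. In particular, all $H_x$ have the same
unit $\omega$.

A subalgebra of $H_x$ containing $\omega$ corresponds to a partition of $F_x$. Call two
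such subalgebras {\it independent} if their intersections with $\omega^\perp$ are
orthogonal. Then each cell of one partition meets each cell of the other, so the
dimension of the algebra which they generate is the product of their dimensions.

\begin{Lemma}\label{lem:points}
  If $m=4$, possibly apply a triality which turns $D$ into the set of singular points
  and sends Latins to Latins. Then there are spaces $W_p$ of dimension $q-1$, one for
  each singular point $p$, which give orthogonal decompositions
  \[
    H_x = \spn{\omega} \oplus \bigoplus_{p \subseteq x} W_p, \qquad
    H_L = \spn{\omega} \oplus \bigoplus_{p \subseteq L} W_p
  \]
  for all Latins $x$ and all totally singular $(m-2)$-spaces $L$.
\end{Lemma}
\begin{proof}
  Fix $x$. By Lemma \ref{lem:commute}, $\Pi_x$ and the $\Pi_y$ with $y \sim x$ commute
  pairwise. For a common eigenvector $\xi \in H_x$, let $\cS$ be the set of
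  $(m-2)$-spaces $L \subseteq x$ with $\xi \in H_L$. We first show that $\cS$ consists
  of all $L$, or of all $L$ through one point.

  Let $m \geq 5$. View $\cS$ as a set of lines of the dual space $x^*$. A solid of
  $x^*$ corresponds to a graph $\Sigma$ containing $x$. Apply Lemma \ref{lem:commute}
  to a nonzero component of $\xi$ in a common eigenspace for $\Sigma$. It shows that the
  members of $\cS$ in the solid are (a) all its lines, (b) its lines in a plane, or (c)
  its lines through a point. Suppose that (c) occurs, and take a $5$-space containing
  such a solid. Two solids of this $5$-space share a plane, so none is of type (a).
  Thus, each of its $[5]$ solids contains exactly $[3]$ members of $\cS$, and these meet
  pairwise. Each line lies in $[3]$ of the solids, so the $5$-space contains $[5]$
  pairwise meeting lines. This is impossible, as such lines are concurrent or coplanar.
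  Hence, with any two lines, $\cS$ contains all lines of their span. So $\cS$ is the set of
  lines of a subspace. This subspace meets each solid in at least a plane, and is
  therefore $x^*$ or a hyperplane, as required.

  Let $m=4$. Then $\Sigma=\Delta$, and by \eqref{eq:trace} only the multiples of $\omega$
  lie in all $H_y$. The other common eigenspaces in $H_x$ are indexed by the maximal
  cliques on $x$, that is, by the points $p$ of $x$ and by the Greeks which meet $x$ in a
  plane $\pi$. Call them $W_p$ and $W_\pi$, with dimensions $w_p, w_\pi \geq 0$. The space
  $H_L$ is the sum of $\spn{\omega}$, the $W_p$ with $p \subseteq L$, and the $W_\pi$ with
  $L \subseteq \pi$. For $p \subseteq \pi$, each of $\spn{\omega}+W_p$,
  $\spn{\omega}+W_\pi$, and $\spn{\omega}+W_p+W_\pi$ is an intersection of spaces $H_L$,
  hence an algebra. The first two are independent. So
  $(1+w_p)(1+w_\pi) \leq 1+w_p+w_\pi$, that is, $w_pw_\pi=0$. If $w_\pi>0$ for some $\pi$,
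  then summing $\dim H_L-1$ over the lines of $\pi$ gives
  \[
    (q^2+q)w_\pi+\sum_{\pi'}w_{\pi'} = [3](q^2-1),
  \]
  so $\sum_{\pi'} w_{\pi'} \equiv -1 \pmod q$. Dually, if some $w_p>0$, then
  $\sum_{p'} w_{p'} \equiv -1 \pmod q$. The two sums add up to $q^4-1$, so only one kind of
  eigenspace occurs in $H_x$. As $H_L \neq \spn{\omega}$, it is the same kind for adjacent
  Latins, and hence for all Latins. By triality we may assume that it is the kind indexed
  by points.

  In both cases we obtain $H_x = W_{x,0} \oplus \bigoplus_{p \subseteq x}W_{x,p}$ with
  $H_L = W_{x,0} \oplus \bigoplus_{p \subseteq L}W_{x,p}$. By $(*)$, all $W_{x,p}$ have the
  same dimension $w$. From $w([m]-[m-2]) = q^m-q^{m-2}$ we find $w=q-1$, and then
  $W_{x,0}=\spn{\omega}$.

  It remains to see that $W_{x,p}=W_{y,p}$, and by connectivity we may assume $x \sim y$.
  Each hyperplane $R$ of $x \cap y$ equals $x \cap y \cap z$ for some common neighbor $z$
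  of $x$ and $y$. Computing $H_x \cap H_y \cap H_z$ in $H_x$ and in $H_y$ gives
  $\bigoplus_{p' \subseteq R}W_{x,p'} = \bigoplus_{p' \subseteq R}W_{y,p'}$. Now intersect
  over all $R \supseteq p$.
\end{proof}

\subsection{Finding the labels}

From here on, only the graph on $C$ matters. Call a function $f$ {\it homogeneous} if
$f(tv)=tf(v)$ for all $t \in \Ff_q$.

\begin{Lemma}\label{lem:coordinates}
  Each $F_x$ can be identified with a coset of $x^*$ in the space of homogeneous
  functions $x \to \Ff_q$ such that, for $x \sim y$, vertices $f \in F_x$ and $g \in F_y$ are
  adjacent if and only if $f=g$ on $x \cap y$.
\end{Lemma}
\begin{proof}
  For a point or line $R \subseteq x$ put
  $\cA_R = \spn{\omega} \oplus \bigoplus_{p \subseteq R}W_p$. This is an intersection of spaces
  $H_L$, so it is an algebra, and its product does not depend on $x$. Let $I_p$ be the set
  of the $q$ primitive idempotents of $\cA_p$. For $a \in F_x$ and $p \subseteq x$, let
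  $a(p) \in I_p$ be the one with value $1$ at $a$. By Lemma \ref{lem:points}, $a$ is
  determined by the $a(p)$. For $x \sim y$, the bipartite graph between $F_x$ and $F_y$ is
  $q^2$-regular, and by \eqref{eq:dirichlet} it has $q^{m-2}$ components. So these are
  complete bipartite graphs. Hence, $a \in F_x$ and $b \in F_y$ are adjacent if and only if
  $a(p)=b(p)$ for all $p \subseteq x \cap y$.

  If the points $p,p'$ span a line $\ell \subseteq x$, then $\cA_p$ and $\cA_{p'}$ are
  independent, so they generate $\cA_\ell$. Thus, $a(p)$ and $a(p')$ can be prescribed
  freely, and they determine $a$ on all points of $\ell$ by a rule which does not depend on
  $x$. For a point $p''$ of $x$ outside $\ell$, the algebras $\cA_\ell$ and $\cA_{p''}$ are
  independent, so $a(p'')$ can be prescribed as well.

  Fix $x$ and write $a(R) = \{a(p): p \subseteq R\}$. Define a linear space on
  $\{\infty\} \cup \bigcup_{p \subseteq x} I_p$ whose lines are the sets
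  $\{\infty\} \cup I_p$ and $a(\ell)$. By the previous paragraph, any three noncollinear
  points lie in a subspace $\{\infty\} \cup \bigcup_{p \subseteq \ell}I_p$, or in a subspace
  $a(\pi)$ with $\pi$ a plane. These are projective planes of order $q$. By the
  Veblen--Young theorem, our linear space is $\mathrm{PG}(m,q)$. Its quotient at $\infty$
  is the projective space of $x$. By the fundamental theorem of projective geometry, we can
  identify it with the projective space of $x \oplus \Ff_q$ so that $I_p$ consists of the
  graphs of the linear forms on $p$. This gives bijections
  $\kappa_{x,p}\colon I_p \to p^*$. The sets $a(x)$ are the $q^m$ hyperplanes not on $\infty$.
  So for each $a$ the forms $\kappa_{x,p}(a(p))$ are the restrictions of one linear form on
  $x$, and this is a bijection $F_x \to x^*$.

  We have to make these coordinates compatible. If $x$ and $y$ contain a line $\ell$, then
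  the maps $\kappa_{y,p}\kappa_{x,p}^{-1}$ with $p \subseteq \ell$ induce a permutation of the
  affine plane $\ell^*$ which sends each line to a parallel line. Such a permutation has
  the form $\varphi \mapsto t\varphi+\varphi_0$. For each $p$, let $\kappa_p$ be one of the
  $\kappa_{x,p}$. The Latins through $p$ induce a connected graph, so
  \[
    \kappa_{x,p} = t(x,p)\,\kappa_p + \text{constant}, \qquad t(x,p) \in \Ff_q^*.
  \]
  Moreover, $\rho(p,p') = t(x,p)/t(x,p')$ does not depend on the Latin $x$ through the
  collinear points $p,p'$. Three pairwise collinear points lie in a Latin, so the product of
  $\rho$ around any triangle is $1$. All closed walks in the collinearity graph decompose
  into triangles: each line has a point collinear with any given point, and the common
  neighbors of two noncollinear points induce a connected graph. Hence,
  $\rho(p,p') = \nu(p)/\nu(p')$ for some function $\nu$. After replacing $\kappa_p$ by
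  $\nu(p)\kappa_p$, the number $t(x,p)$ depends only on $x$. Now identify $a \in F_x$ with
  the homogeneous function whose restriction to each $p$ is $\kappa_p(a(p))$.
\end{proof}

We are still free to subtract one homogeneous function on the singular vectors from all
members of all fibers, and to multiply them all by one nonzero scalar.

\begin{Lemma}\label{lem:cocycle}
  After such a change, $F_x$ is the set of solutions of \eqref{eq:label} for all $x$, where
  either $\varepsilon=0$, or $q$ is even and $\varepsilon=1$.
\end{Lemma}
\begin{proof}
  For perpendicular singular vectors $v,v'$ put
  $\gamma(v,v') = f(v+v')-f(v)-f(v')$, where $v,v' \in x$ and $f \in F_x$. This does not
  depend on $f$. It does not change when $x$ is replaced by an adjacent Latin through $v$
  and $v'$, so it does not depend on $x$.

  Every totally singular subspace $R$ carries a {\it label}, that is, a homogeneous function
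  $f$ with $f(v+v') = f(v)+f(v')+\gamma(v,v')$. To see this, give $R \times \Ff_q$ the usual
  scalar multiplication and the addition $(v,t)+(v',t') = (v+v',t+t'+\gamma(v,v'))$. This is a
  vector space, since each axiom involves at most three vectors of $R$, and these lie in a
  Latin. Any complement of $0 \times \Ff_q$ is the graph of a label.

  Choose labels $f_E$ on $E$ and $f_{E'}$ on $E'$. The singular vectors are the $u+w$ with
  $u \in E$, $w \in E'$, and $u \cdot w=0$. Subtract the function
  $u+w \mapsto f_E(u)+f_{E'}(w)+\gamma(u,w)$. Afterwards $\gamma$ vanishes on $E \times E$, on
  $E' \times E'$, and on the perpendicular pairs in $E \times E'$.

  Let $v=u+w$ and $v'=u'+w'$ be singular and perpendicular, and put $s=\beta(v,v')$. This
  means that
  \begin{equation}\label{eq:s}
    u \cdot w = u' \cdot w' = 0, \qquad u \cdot w' = s, \qquad u' \cdot w = -s.
  \end{equation}
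  If $s=0$, then $\spn{u,u',w,w'}$ is totally singular. By our normalization a label on it
  is additive, so $\gamma(v,v')=0$.

  Fix $s \neq 0$. Let $r \in E$ be perpendicular to $w,w'$, or let $r \in E'$ be
  perpendicular to $u,u'$. Then $\spn{r,v,v'}$ is totally singular, and $\gamma(r,\cdot)$
  vanishes on it by the case $s=0$. Using a label on this space we find
  $\gamma(v+r,v') = \gamma(v,v') = \gamma(v,v'+r)$. Thus, $\gamma$ takes the same value on two
  solutions of \eqref{eq:s} which share $(w,w')$ or share $(u,u')$. Now take any two
  solutions, with pairs $(w_1,w_1')$ and $(w_2,w_2')$. Each pair spans a line. As
  $m \geq 4$, there is a line $\spn{w_3,w_3'}$ of $E'$ which meets both trivially. For $i=1,2$
  the vectors $w_i,w_i',w_3,w_3'$ are independent, so some $(u,u')$ solves \eqref{eq:s} both
  with $(w_i,w_i')$ and with $(w_3,w_3')$. Hence, $\gamma$ is constant on the solutions.

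  We have shown that $\gamma = \phi \circ \beta$ for a function $\phi\colon \Ff_q \to \Ff_q$.
  Homogeneity gives $\phi(t^2s)=t\phi(s)$. For odd $q$, taking $t=-1$ shows that $\phi=0$. For
  even $q$ we obtain $\phi(s) = \phi(1)\sqrt s$, and we can scale $\phi(1)$ to $0$ or $1$.
\end{proof}

By Lemmas \ref{lem:fibers}, \ref{lem:coordinates}, and \ref{lem:cocycle}, the graph on $C$ is
$C_\varepsilon$, with $F_x = F_x^\varepsilon$. The set $D$ consists of the Greeks or, if we
applied a triality in Lemma \ref{lem:points}, of the singular points. In either case $F_x$ is
joined to the members of $D$ incident with $x$. So $\Gamma \cong \Gamma_\varepsilon$, or $n=5$ and
$\Gamma \cong \Gamma'_\varepsilon$. Together with Propositions \ref{prop:drg} and
\ref{prop:noniso}, this completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AMRSSV} A.~Atserias, L.~Man\v{c}inska, D.~E.~Roberson, R.~\v{S}\'amal,
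S.~Severini, and A.~Varvitsiotis, Quantum and non-signalling graph isomorphisms,
{\it J. Combin. Theory Ser. B} 136 (2019), 289--328.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, and A.~Neumaier,
{\it Distance-Regular Graphs}, Springer, 1989.

\bibitem{BIK} A.~E.~Brouwer, F.~Ihringer, and W.~M.~Kantor, Strongly regular graphs
satisfying the 4-vertex condition, {\it Combinatorica} 43 (2023), 257--276.

\bibitem{BvM} A.~E.~Brouwer and H.~Van Maldeghem, {\it Strongly Regular Graphs},
Cambridge University Press, 2022.

\bibitem{vDK} E.~R.~van Dam and J.~H.~Koolen, A new family of distance-regular graphs
with unbounded diameter, {\it Invent. Math.} 162 (2005), 189--193.

\bibitem{Ihringer} F.~Ihringer, The strongly regular twisted $D_{5,5}(q)$ graph,
arXiv:2303.17289.

\bibitem{IMU} A.~A.~Ivanov, M.~E.~Muzichuk, and V.~A.~Ustimenko, On a new family of
($P$ and $Q$)-polynomial schemes, {\it European J. Combin.} 10 (1989), 337--345.

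\bibitem{MR} L.~Man\v{c}inska and D.~E.~Roberson, Quantum isomorphism is equivalent to
equality of homomorphism counts from planar graphs, {\it Proc. FOCS 2020}, 661--672.

\bibitem{Mermin} N.~D.~Mermin, Simple unified form for the major no-hidden-variables
theorems, {\it Phys. Rev. Lett.} 65 (1990), 3373--3376.

\bibitem{QXGK} Z.~Qiao, Z.-J.~Xia, H.-J.~Ge, and J.~H.~Koolen, Three new families of
distance-regular graphs with unbounded diameter, arXiv:2612.05259.

\bibitem{SchmidtPetersen} S.~Schmidt, The Petersen graph has no quantum symmetry,
{\it Bull. Lond. Math. Soc.} 50 (2018), 395--400.

\bibitem{SchmidtE8} S.~Schmidt, Quantum isomorphic strongly regular graphs from the
$E_8$ root system, {\it Algebr. Comb.} 7 (2024), 515--528.

\end{thebibliography}

\end{document}
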